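# When Do Observed Covariates Reveal Omitted Variable Bias? A Sharp Threshold for Benchmarking in Difference-in-Differences Designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sensitivity analyses calibrate unobserved confounding against observed covariates. The usual rationale is that the observed covariates are a random draw from all confounders. We determine what this hypothesis implies for the average treatment effect on the treated (ATT) when confounders are correlated. If each confounder is observed with probability $p$, one combination of leave-out estimands is exactly unbiased for the ATT in the nonparametric difference-in-differences model. It is the only unbiased estimator, and it is efficient. Our main result concerns additive trends in $K$ comparable confounders whose covariance matrix has condition number at most $\kappa$, with no model for selection. The ATT can be recovered at rate $K^{-1/2}$ if and only if $p>\{(\kappa-1)/(\kappa+1)\}^2$. Under a stronger form of the condition that no confounder dominates, a polynomial rate is attainable for every $p>0$, and the minimax rate with no bound on $\kappa$ is $1/\log K$. We also give confidence intervals that account for the missing confounders.

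## 1 Introduction

A difference-in-differences (DiD) study identifies the ATT only if the covariates it adjusts for are enough to make untreated trends parallel. Some relevant covariates are usually missing, so researchers want to know how large the resulting omitted variable bias (OVB) could be. Wang, Sant'Anna, Chernozhukov and Cinelli (2026) give an exact formula for this bias in terms of how strongly the missing variables predict treatment and trends. The formula reduces the problem to a few numbers, which the data do not identify.

In practice, these numbers come from benchmarking. The researcher drops an observed covariate, records how much it mattered, and supposes that what is missing is comparable. The standard probabilistic justification is due to Altonji, Elder and Taber (2005): there are many confounders, none dominates, and those in the data set are a random draw.

With uncorrelated confounders, this hypothesis says to scale up the observed adjustment. With correlated confounders, each observed covariate partly stands in for missing ones, and that rule fails. Does the hypothesis still determine the ATT? If so, what should one compute, and what share of the confounders must be observed?

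In this paper we answer these questions. We first show that leave-one-out benchmarks are the leading term of a finite series whose sum is exactly unbiased for the ATT. This holds for any dependence among the confounders and any functional form. No other estimator is unbiased, and the variance of this one is a minimax lower bound for all estimators.

Next, we prove our main result, a sharp threshold. Suppose the trend is additive in $K$ confounders of comparable size, with condition number at most $\kappa$, and each is observed with probability $p$. The ATT can be recovered at rate $K^{-1/2}$, as with uncorrelated confounders, exactly when

$$p>\left(\frac{\kappa-1}{\kappa+1}\right)^2 .$$

For Gaussian confounders, the threshold is unchanged by interactions of any fixed order. Below it, a regularized estimator still converges polynomially under a stronger no-dominance condition.

Finally, we provide confidence intervals that combine the uncertainty from missing confounders with ordinary sampling error. Random observation remains an untestable assumption, and the researcher must supply $p$. The results say what can be learned once it is granted.

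**Related literature.** Formal benchmarks for OVB were developed by Cinelli and Hazlett (2020), Chernozhukov et al. (2022) and Wang et al. (2026). Related bounds now cover panel estimators (Nakakita and Hoshino, 2026) and clustered assignment (Strezhnev, 2026). These bounds are valid given the analyst's judgment about the strength of confounding. We study when the observed covariates can replace that judgment.

The closest work is on random covariate selection in linear models. Altonji, Elder and Taber (2005) and Oster (2019) relate selection on unobservables to selection on observables, under further restrictions on how the two sets of variables are related. Diegert, Masten and Poirier (2025) study the distribution of sensitivity *parameters* under covariate sampling, and show that the most widely used one is inconsistent. Loh and Vansteelandt (2021) drop covariates and extrapolate the resulting estimates, in the spirit of Cook and Stefanski (1994). To our knowledge, this literature contains no unbiased estimator, efficiency bound or minimax rate for the causal effect itself.

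Several of our tools come from elsewhere. Unbiased inversion of random sampling is classical in counting problems (Goodman, 1949; Good and Toulmin, 1956). Polyanskiy, Suresh and Wu (2017) use analytic functions to find a phase transition in such a problem. Polyanskiy and Wu (2019) derive lower bounds from mixtures of replicated instances. Kong and Valiant (2018) estimate quadratic forms in an inverse covariance matrix by polynomial approximation.

**Notation.** We write $[K]=\{1,\dots,K\}$ and $q=1-p$, with $0<p<1$. For a vector with blocks $v_1,\dots,v_K$, $\|v\|$ is the Euclidean norm and $\|v\|_\infty=\max_j\|v_j\|$. Matrix norms are operator norms. Subscripts by sets denote subvectors and submatrices, and a prime denotes transposition without conjugation. We identify $\zeta\in\mathbb C^K$ with the diagonal matrix that multiplies block $j$ by $\zeta_j$. The indicator vector of $R$ is $1_R$.

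## 2 Background and running example

In their minimum wage application, Wang et al. (2026) report how the DiD estimate changes when a covariate is dropped. A stylized example shows why such changes are hard to extrapolate.

There are $B$ independent pairs of standardized Gaussian confounders, with correlation $c$ within each pair. The first member of a pair has coefficient $B^{-1/2}$ in the untreated trend and is balanced across groups. The second does not enter the trend, but its mean is larger by $B^{-1/2}$ among the treated. Adjusting for a whole pair, or for its first member, leaves the estimand unchanged. Adjusting for the second member alone lowers it by $c/B$.

Let $S$ contain each confounder with probability $p$, and let $\theta_S$ be the estimand that adjusts for $S$. Counting the pairs of each type gives the following errors.

| Rule | Formula | Error as $B\to\infty$ |
|---|---|---|
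| Adjust for what is observed | $\theta_S$ | $-cpq$ |
| Scale up the adjustment | $\theta_\emptyset+(\theta_S-\theta_\emptyset)/p$ | $-cq$ |
| Scale up leave-one-out changes | $\theta_S+(q/p)\sum_{j\in S}(\theta_S-\theta_{S\setminus j})$ | $-cq^2$ |

All three rules are inconsistent when $c\neq0$, although the observed covariates are exactly a random draw. Here the error disappears if we add the leave-two-out differences with weight $(q/p)^2$. General dependence requires differences of every order. There are exponentially many of them, so the question is whether their sum is stable.

## 3 An unbiased benchmark

### 3.1 Problem setup

Consider a two-period design with treatment indicator $D$, outcome change $\Delta Y$ and untreated change $\Delta Y(0)$. Let $W=(W_1,\dots,W_K)$ list all confounders, observed or not. Each $W_j$ may be a vector.

**Assumption 1 (DiD given all confounders).** Consistency and no anticipation hold, $E[\Delta Y^2]<\infty$, and

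$$E[\Delta Y(0)\mid D=1,W]=E[\Delta Y(0)\mid D=0,W].$$

The divergence $\chi^2:=\chi^2(P_{W\mid D=1}\|P_{W\mid D=0})$ is finite.

For $Z\subset[K]$, the short estimand that adjusts for $W_Z$ is

$$\theta_Z:=E\big[\Delta Y-E[\Delta Y\mid D=0,W_Z]\ \big|\ D=1\big].$$

The ATT is $\theta:=\theta_{[K]}$.

**Assumption 2 (Random observation).** The set $S$ contains each confounder independently with probability $p$. The analyst knows $p$, the labels in $S$, and the law of $(\Delta Y,D,W_S)$. She does not know how many confounders are missing.

An *estimator* is any function of this information. Until Section 5 we set aside sampling of units, and the mean and variance of an estimator are taken over $S$.

Any subset $Z$ could itself be the full list of confounders. Given the law of $(\Delta Y,D,W_Z)$, we can choose the counterfactual trend of the treated so that parallel trends holds given $W_Z$. We call the resulting model the *restriction* to $Z$. Its ATT is $\theta_Z$.

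### 3.2 The benchmarking formula

For a function $f$ on subsets of $[K]$, let $\nabla_jf(S)=f(S)-f(S\setminus\{j\})$ and $\nabla_T=\prod_{j\in T}\nabla_j$. Define

$$\hat f(S):=\sum_{T\subset S}(q/p)^{|T|}\,\nabla_Tf(S). \tag{1}$$

This uses only the values of $f$ on subsets of $S$. Also let $b_T:=(-1)^{|T|}\nabla_Tf([K])$, so that

$$f([K]\setminus R)=\sum_{T\subset R}b_T .$$

When $f(Z)=\theta_Z$, the coefficient $b_T$ is the part of the OVB that arises only when all of $T$ is missing.

**Theorem 1 (Unbiased benchmarking).** *Under Assumption 2,*

$$E\hat f(S)=f([K]),\qquad E\big|\hat f(S)-f([K])\big|^2=V(f):=\sum_{T\neq\emptyset}(q/p)^{|T|}|b_T|^2 .$$

*In particular, under Assumption 1,*

$$\hat\theta:=\theta_S+\frac qp\sum_{j\in S}\nabla_j\theta_S+\Big(\frac qp\Big)^2\sum_{\{j,l\}\subset S}\nabla_j\nabla_l\theta_S+\cdots$$

*is unbiased for the ATT. It is the only estimator that is unbiased in a model and in all its restrictions.*

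The first correction is the sum of the usual leave-one-out benchmarks, times the odds that a confounder is missing. The later terms account for covariates that substitute for one another. The same formula applies to any estimand indexed by a set of controls.

### 3.3 Efficiency

A biased estimator might have a much smaller error. The next result rules this out when the confounders fall into many independent groups.

**Theorem 2 (Efficiency bound).** *Fix a real function $f$ on subsets of $[n]$ and $1\le J\le n$. Let $Z_1,\dots,Z_B\subset[n]$ be unknown sets, each omitting at most $J$ elements. Obtain $S_1,\dots,S_B$ by keeping each element of each set independently with probability $p$. Then*

$$\liminf_{B\to\infty}\ B\inf_h\max_{Z_1,\dots,Z_B}E\Big(h(S_1,\dots,S_B)-\frac1B\sum_{i=1}^Bf(Z_i)\Big)^2\ \ge\ V_J(f):=\sum_{1\le|T|\le J}(q/p)^{|T|}b_T^2 .$$

Taking $J=n$ and applying the bound to each subset of $[n]$ shows that $B^{-1}\sum_i\hat f(S_i)$ is asymptotically minimax, constant included.

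The bound holds although $f$ is known. Thus it applies to an analyst who is told the joint law of every variable and lacks only the knowledge of which ones are true confounders. What can be learned from benchmarking therefore turns on the size of $V(f)$.

## 4 The share of confounders that must be observed

### 4.1 The sharp threshold

Let $\Sigma=\operatorname{Var}(W\mid D=0)$ and $\delta=E[W\mid D=1]-E[W\mid D=0]$.

**Assumption 3 (Additive trend).** $E[\Delta Y\mid D=0,W]=\beta_0+\beta'W$.

Each $W_j$ may collect basis functions of one variable, so the trend can be nonlinear. We impose no model on selection. With $a:=\Sigma\beta=\operatorname{Cov}(W,\Delta Y\mid D=0)$, the regression-adjusted DiD estimand is

$$\theta^{\rm lin}_Z:=\theta_\emptyset-a_Z'\Sigma_{ZZ}^{-1}\delta_Z .$$

It equals the ATT at $Z=[K]$. Let $\hat\theta^{\rm lin}$ be formula (1) applied to it.

For $1<\kappa\le\infty$, let $\mathcal M(\kappa,\tau)$ contain all models, with any $K$, that satisfy Assumptions 1 and 3 and

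$$\kappa^{-1}I\preceq\Sigma\preceq I,\qquad \chi^2\le1,\qquad \|\beta\|\le1,\qquad \|\beta\|_\infty^2\le\tau .$$

The last condition says that no confounder dominates the trend. With $K$ confounders of comparable size, $\tau$ is of order $1/K$.

We also use the subclass $\mathcal M^*(\kappa,\tau)$ in which

$$\|\psi(\Sigma)\beta\|_\infty\le(k+1)\sqrt\tau \tag{2}$$

for every $k\ge 0$ and every polynomial $\psi$ of degree $k$ with $|\psi|\le1$ on $[1/\kappa,1]$. The case $k=0$ is the previous condition. The other cases prevent correlations from concentrating the trend on one covariate.

Let $\mathcal R(\tau)$ and $\mathcal R^*(\tau)\le\mathcal R(\tau)$ be the minimax mean squared errors for the ATT over the two classes. For finite $\kappa$, put

$$r:=\frac{\kappa-1}{\kappa+1}.$$

**Theorem 3 (Sharp threshold).** *Let $1<\kappa<\infty$.*

*(i) If $p>r^2$, then throughout $\mathcal M(\kappa,\tau)$,*

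$$E(\hat\theta^{\rm lin}-\theta)^2\le\bar V:=\frac{p(1-r^2)}{(p-r^2)^2}\,\tau .$$

*This rate is optimal, since*

$$\liminf_{\tau\to0}\frac{\mathcal R^*(\tau)}{\tau}\ge\frac{q(1-r^2)}{64\,(p-r^2)} .$$

*(ii) If $p\le r^2$, then $\mathcal R^*(\tau)/\tau\to\infty$ as $\tau\to0$.*

*Both lower bounds hold for Gaussian models with $K\le1/\tau+O(1)$.*

Above the threshold, the estimator needs no knowledge of $\kappa$ or $\tau$, and it attains the rate that is optimal for uncorrelated confounders. At or below the threshold, no estimator attains that rate, whether biased or not.

### 4.2 Making sense of the threshold

If half of the confounders are observed, the theorem allows condition numbers up to about 5.8. If 90% are observed, it allows condition numbers up to about 38.

For intuition, regress one scalar confounder on all the others, and let $s$ be the sum of the squared coefficients. When that confounder is missing, its role passes to the others with total squared weight $s$. Each of them may be missing too, and correcting for this multiplies the variance by $q/p$. The terms of order $j$ in $V(f)$ can therefore be of size $\tau(sq/p)^j$.

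By the Kantorovich inequality, the largest possible $s$ is $r^2/(1-r^2)$. At that value, $sq/p<1$ exactly when $p>r^2$. The lower bound makes this calculation rigorous. The upper bound needs a different argument, because dependence among the confounders can be arbitrary.

**Remark 1.** Suppose confounder $j$ is observed with known probability $p_j$, so that some are more likely to be measured than others. Replace $(q/p)^{|T|}$ by $\prod_{j\in T}(1-p_j)/p_j$. The proofs of Theorem 1 and of the upper bound then go through, the latter with $p=\min_jp_j$.

### 4.3 Below the threshold

Below the threshold we approximate $\Sigma^{-1}$ by a polynomial $P(\Sigma)$ and apply (1) to $\theta_\emptyset-a_Z'P(\Sigma_{ZZ})\delta_Z$. The degree of $P$ trades bias against variance. Define

$$\rho:=\frac{\sqrt\kappa-1}{\sqrt\kappa+1},\qquad \rho_p:=\frac{\sqrt p}{1+\sqrt q}.$$

These solve $2\rho/(1+\rho^2)=r$ and $2\rho_p/(1+\rho_p^2)=\sqrt p$. The threshold is thus the point where $\rho=\rho_p$.

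**Theorem 4 (Any positive share suffices).** *Let $\tau\le1/2$. There are constants $c,C>0$, depending only on $p$ and $\kappa$, such that the following hold.*

*(i) If $\kappa<\infty$ and $p\le r^2$, then*

$$c\,\tau^{\log\rho/\log\sqrt p}\ \le\ \mathcal R^*(\tau)\ \le\ C\log^4(1/\tau)\,\tau^{\log\rho/\log\rho_p}.$$

*(ii) If $\kappa=\infty$, then*

$$\frac{c}{\log^2(1/\tau)}\ \le\ \mathcal R^*(\tau)\ \le\ \frac{C}{\log^2(1/\tau)}.$$

Random observation therefore determines the ATT in the limit even under perfect collinearity, although slowly. The two exponents in part (i) do not match. Their ratio tends to one as $p\to0$.

Condition (2) holds in familiar cases with scalar confounders.

- If $\Sigma$ has bandwidth $w\ge1$, it holds with $\tau=w\|\beta\|_\infty^2$. A row of $\psi(\Sigma)$ has norm at most one and at most $2kw+1$ nonzero entries.
- If $\Sigma$ is arbitrary and the $\beta_j$ have independent random signs, it holds with high probability for $\tau=C\|\beta\|_\infty^2\log K$. To see this, expand $\psi$ in Chebyshev polynomials and apply Hoeffding's inequality to each.

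### 4.4 Interactions

The threshold is not special to additive trends. The next result uses the nonparametric short estimands of Section 3.

**Proposition 1.** *Let $W\mid D=0$ be $N(0,\Sigma)$ with $\kappa^{-1}I\preceq\Sigma\preceq I$ and $1<\kappa<\infty$, and let $\chi^2\le1$. Suppose $g=E[\Delta Y\mid D=0,W]$ is a polynomial of degree at most $\ell$, with $\ell\ge1$ fixed, and $E[(\partial_jg)^2\mid D=0]\le\tau$ for all $j$. If $p>r^2$, then $E(\hat\theta-\theta)^2\le C(p,\kappa,\ell)\,\tau$. If $p\le r^2$, no estimator has mean squared error $O(\tau)$ uniformly over these models.*

Some limit on interactions is necessary. Among controls, take $B$ groups of $m$ independent random signs, and let $x_i$ be the product of the signs in group $i$. Let $\Delta Y=B^{-1/2}\sum_ix_i$. Among the treated, let $\Delta Y=0$ and let $W$ have density ratio $\prod_i(1\pm x_i/(2\sqrt B))$.

The two choices of sign give ATTs that differ by one, and each confounder affects only a share $1/B$ of the variance of the trend. Yet the observed laws coincide unless a whole group is observed. That event has probability at most $Bp^m$, which is negligible for large $m$.

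## 5 Estimation and inference

Above the threshold, Chebyshev's inequality shows that $\hat\theta^{\rm lin}\pm\sqrt{\bar V/\alpha}$ covers the ATT with probability at least $1-\alpha$, for every $K$. The variance can also be estimated without bias. By Theorem 1, $(\hat f)^2-\widehat{f^2}$ has mean $V(f)$ for any real $f$.

Now suppose we have $N$ independent units. Let $\tilde\theta$ be formula (1) applied to the least squares estimates of $\theta_Z^{\rm lin}$ for $Z\subset S$. Since this is a sum of $2^{|S|}$ terms with alternating signs, one might expect its sampling variance to explode. Above the threshold it does not.

**Proposition 2 (Inference).** *Consider a model in $\mathcal M(\kappa,\tau)$ with $p>r^2$. Suppose $P(D=1)\in[1/C_0,1-1/C_0]$. Suppose that, in each treatment group, $\Delta Y$ and $h'(W-E[W\mid D=0])$ have fourth moments at most $C_0$ for all unit vectors $h$. Then, given $S$,*

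$$\sqrt N(\tilde\theta-\hat\theta^{\rm lin})\to_d N(0,\sigma_S^2),\qquad\text{and}\qquad E\sigma_S^2\le C(p,\kappa,C_0)$$

*for every $K$. If $\hat\sigma$ is consistent for $\sigma_S$, the interval*

$$\tilde\theta\pm\Big(z_{1-\alpha_1/2}\,\hat\sigma/\sqrt N+\sqrt{\bar V/\alpha_2}\Big)$$

*covers the ATT with limiting probability at least $1-\alpha_1-\alpha_2$ as $N\to\infty$.*

For routine reporting, one can plot the estimate and interval against $p$. The largest $p$ at which the interval contains zero then plays the role of a robustness value. With only a handful of confounders, $\tau$ is large and the interval will be wide.

## 6 Conclusion

We have characterized what observed covariates reveal about omitted variable bias when they are a random draw from all confounders. There is a unique unbiased benchmark, and it is efficient. With additive trends, the ATT is recoverable at rate $K^{-1/2}$ exactly when the observed share exceeds $\{(\kappa-1)/(\kappa+1)\}^2$.

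Two questions remain open below the threshold: the exact exponent in Theorem 4(i), and whether a polynomial rate is attainable without condition (2). It would also be useful to extend Proposition 1 beyond Gaussian confounders.

## Appendix A. Preliminaries

We use two standard facts. First, let $H$ be a complex symmetric matrix and $R=[K]\setminus S$. If $H$ and $H_{SS}$ are invertible, block inversion gives

$$a'H^{-1}\delta-a_S'H_{SS}^{-1}\delta_S=(H^{-1}a)_R'\,[(H^{-1})_{RR}]^{-1}(H^{-1}\delta)_R. \tag{3}$$

Second, the Cauchy–Schwarz inequality gives $(h'\delta)^2\le\chi^2\,h'\Sigma h$ for every $h$. Hence, when $\chi^2\le1$,

$$\delta=\Sigma^{1/2}h_0\quad\text{for some }\|h_0\|\le1. \tag{4}$$

The following two lemmas drive all upper bounds. Theorem 1 and the definition of $V$ extend unchanged to $f$ with values in a Hilbert space.

**Lemma 1.** *Let $F(\zeta)=\sum_\nu c_\nu\zeta^\nu$ be a power series on $\mathbb C^K$ with values in a Hilbert space and $\sum_\nu\|c_\nu\|^2p^{-|\nu|}<\infty$. If $F(1_R)=f([K]\setminus R)$ for every $R$, then*

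$$V(f)\le\sum_{\nu\ne0}\|c_\nu\|^2p^{-|\nu|}.$$

*Proof.* The multi-indices with support exactly $T$ satisfy $\sum_{\operatorname{supp}\nu=T}p^{|\nu|}=(p/q)^{|T|}$. By Cauchy–Schwarz, the series converges absolutely at each $1_R$. It follows that $b_T=\sum_{\operatorname{supp}\nu=T}c_\nu$. Applying Cauchy–Schwarz again,

$$\|b_T\|^2\le(p/q)^{|T|}\sum_{\operatorname{supp}\nu=T}\|c_\nu\|^2p^{-|\nu|}.$$

Multiply by $(q/p)^{|T|}$ and sum over $T\neq\emptyset$. ∎

**Lemma 2.** *Suppose $f([K]\setminus R)=f([K])+F(1_R)$ for every $R$, where*

$$F(\zeta)=\sum_j\zeta_j\,\beta_j'v_j(\zeta).$$

*Suppose $v=(v_1,\dots,v_K)$ is a power series whose homogeneous part of degree $k$ has norm at most $Ct^k$ on the torus $|\zeta_1|=\dots=|\zeta_K|=1$, with $t^2<p$. Then*

$$V(f)\le C^2\|\beta\|_\infty^2\,\frac{p}{(p-t^2)^2}.$$

*In particular, this holds with $C=\|\gamma\|$ when $f([K]\setminus R)-f([K])=\beta_R'(I-M_{RR})^{-1}\gamma_R$ and $\|M\|\le t$.*

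*Proof.* Let $v_{j,\nu}$ be the coefficients of $v_j$. The coefficients of $F$ are $c_\nu=\sum_{j\in\operatorname{supp}\nu}\beta_j'v_{j,\nu-e_j}$. When $|\nu|=k+1$, this sum has at most $k+1$ terms. By Cauchy–Schwarz and then Parseval's identity on the torus,

$$\sum_{|\nu|=k+1}|c_\nu|^2\le(k+1)\|\beta\|_\infty^2\sum_j\sum_{|\nu|=k}\|v_{j,\nu}\|^2\le(k+1)\|\beta\|_\infty^2C^2t^{2k}.$$

Now apply Lemma 1 and $\sum_k(k+1)t^{2k}p^{-k-1}=p/(p-t^2)^2$. For the last claim, take $v(\zeta)=\sum_k(M\zeta)^k\gamma$. On the torus, $\|M\zeta\|\le t$. ∎

## Appendix B. Deferred proofs

### Proof of Theorem 1

Let $\xi_j=1\{j\in S\}$. We claim that

$$\hat f(S)=\sum_Tb_T\prod_{j\in T}(1-\xi_j/p). \tag{5}$$

Both sides are linear in $f$, so it suffices to check the basis functions $f(S)=\prod_{j\in T_0}(1-\xi_j)$. For these, $b_T=1\{T=T_0\}$. The operator in (1) is $\prod_{j\in S}\{1+(q/p)\nabla_j\}$, and it turns each factor $1-\xi_j$ into $1-\xi_j/p$. This proves (5).

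The variables $1-\xi_j/p$ are independent, with mean zero and variance $q/p$. The mean and variance formulas follow.

For uniqueness, the data in any restriction are determined by $S$, so an estimator is a function $h(S)$. Unbiasedness in the restriction to $Z$ reads

$$\sum_{S\subset Z}p^{|S|}q^{|Z\setminus S|}h(S)=\theta_Z .$$

These equations determine $h(Z)$ by induction on $|Z|$. ∎

### Proof of Theorem 2

Write $V_J=V_J(f)$ and assume it is positive. Let $\mathcal Z$ be the family of sets omitting at most $J$ elements, and let $\mathsf e_Z$ be the point mass at $Z$. Define a signed measure on $\mathcal Z$ by

$$\lambda=\sum_{1\le|T|\le J}(q/p)^{|T|}b_T\sum_{R\subset T}(-1)^{|T\setminus R|}\,\mathsf e_{[n]\setminus R}.$$

It has total mass zero, and $\int f\,d\lambda=V_J$.

Let $Q_0$ be the law of $S_i$ when $Z_i=[n]$. Removing $j$ from $Z_i$ multiplies this law by $(1-\xi_j)/q$, and $(1-\xi_j)/q-1=(p/q)(1-\xi_j/p)$. The image of $\lambda$ under random observation therefore has $Q_0$-density

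$$\sum_{1\le|T|\le J}b_T\prod_{j\in T}(1-\xi_j/p).$$

The squared $L^2(Q_0)$ norm of this density is $V_J$.

Fix $\epsilon\in(0,1/2)$ and set

$$\mu_t=(1-\epsilon)\mathsf e_{[n]}+\epsilon\operatorname{Unif}(\mathcal Z)+t\lambda .$$

For $|t|\le t_0$, with $t_0$ small, this is a probability measure with mass at least $1-2\epsilon$ at $[n]$. Draw the $Z_i$ independently from $\mu_t$. The law of $S_i$ is then at least $(1-2\epsilon)Q_0$, so its Fisher information for $t$ is at most $V_J/(1-2\epsilon)$.

Give $t$ a smooth prior that vanishes at $\pm t_0$ and has finite information $I_0$. The van Trees inequality (Gill and Levit, 1995) bounds the Bayes risk for $\int f\,d\mu_t$ from below by

$$\frac{V_J^2}{BV_J/(1-2\epsilon)+I_0}.$$

The mean squared difference between $\int f\,d\mu_t$ and $B^{-1}\sum_if(Z_i)$ is at most $2\epsilon\max_Z\{f(Z)-f([n])\}^2/B$. Apply the triangle inequality in $L^2$, let $B\to\infty$, and then let $\epsilon\to0$. ∎

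### Proof of Theorem 3: upper bound

Let $\Omega=\Sigma^{-1}$ and $\gamma=\Omega\delta$. By (3),

$$\theta^{\rm lin}_{[K]\setminus R}-\theta=\beta_R'\Omega_{RR}^{-1}\gamma_R. \tag{6}$$

The spectrum of $\Omega$ lies in $[1,\kappa]$. Hence $\Omega=\frac{\kappa+1}{2}(I-M)$ with $\|M\|\le r$. By (4), $\|\gamma\|^2\le\kappa$. Apply Theorem 1 and Lemma 2 with $t=r$ and

$$C^2=\frac{4\|\gamma\|^2}{(\kappa+1)^2}\le1-r^2 .\qquad ∎$$

### Proof of Theorem 3: lower bounds

Let $s=r^2/(1-r^2)=(\kappa-1)^2/(4\kappa)$. We show that, for every $J$,

$$\liminf_{\tau\to0}\frac{\mathcal R^*(\tau)}{\tau}\ge\frac1{64}\sum_{j=1}^Js^{j-1}(q/p)^j. \tag{7}$$

As $J\to\infty$, the sum diverges if $p\le r^2$ and tends to $q(1-r^2)/(p-r^2)$ otherwise. So (7) gives both lower bounds.

**Step 1: a group of confounders with large variance.** Let $u=1/(\kappa+1)$. Let $\Pi$ be the orthogonal projection onto a uniformly random subspace of $\mathbf 1^\perp\subset\mathbb R^n$ of dimension $\lfloor un\rfloor$. Set

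$$\Omega=I+(\kappa-1)\Pi,\qquad \Sigma=\Omega^{-1},\qquad \beta=\mathbf 1/\sqrt n,\qquad \gamma=\varepsilon/\sqrt n,$$

where $\varepsilon$ is a vector of independent random signs, independent of $\Pi$. Note that $\Sigma\beta=\beta$. Define $f([n]\setminus R)=\beta_R'\Omega_{RR}^{-1}\gamma_R$.

Let $\mathcal E$ be the event that all entries of $\Pi-uI$ are at most $n^{-1/4}$ in absolute value. For a fixed unit vector $h\perp\mathbf 1$, the variable $h'\Pi h$ has a beta law with mean $u+O(1/n)$ and sub-Gaussian tails on the scale $n^{-1/2}$. Polarization and a union bound give $P(\mathcal E)\to1$.

Fix $T$ with $|T|=j$. The matrix $\Pi_{TT}$ has the law of

$$\Gamma^{1/2}(G_1+G_2)^{-1/2}G_1(G_1+G_2)^{-1/2}\Gamma^{1/2}.$$

Here $\Gamma=I_j-\mathbf 1\mathbf 1'/n$, and $G_1,G_2$ are independent standard Wishart matrices with $\lfloor un\rfloor$ and $n-1-\lfloor un\rfloor$ degrees of freedom. By the central limit theorem and the delta method, $\sqrt n(\Pi_{TT}-uI)$ has a centered Gaussian limit. Its entries above the diagonal are independent with variance $u(1-u)$.

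Put $\omega=1+(\kappa-1)u<2$ and $M=I-\Omega/\omega$. Then $\sqrt nM_{TT}$ converges to a Gaussian symmetric matrix $\Xi$. The entries of $\Xi$ above the diagonal are independent with variance $(\kappa-1)^2u(1-u)/\omega^2=s$.

For $R\subset T$, expand $\Omega_{RR}^{-1}=\omega^{-1}\sum_kM_{RR}^k$, which is valid with probability tending to one. Inclusion–exclusion shows that $b_T$ is the sum over walks whose set of vertices is exactly $T$. The shortest such walks are the $j!$ orderings of $T$. Longer walks contribute $O_P(n^{-1-j/2})$. Hence

$$n^{(j+1)/2}\,b_T\ \to_d\ \omega^{-1}\sum_{(i_1,\dots,i_j)}\Xi_{i_1i_2}\cdots\Xi_{i_{j-1}i_j}\,\varepsilon_{i_j},$$

where the sum is over orderings of $T$.

These terms are uncorrelated. Two distinct orderings either use different edges, or are reverses of each other and end at different vertices. The limit therefore has second moment $\omega^{-2}j!\,s^{j-1}$. By exchangeability, Fatou's lemma and $\binom nj\sim n^j/j!$,

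$$\liminf_{n\to\infty}\ n\,E[V_J(f)1_{\mathcal E}]\ge\omega^{-2}\sum_{j=1}^Js^{j-1}(q/p)^j .$$

For every large $n$, we can thus fix a realization in $\mathcal E$ with

$$nV_J(f)\ge\frac14\sum_{j=1}^Js^{j-1}(q/p)^j. \tag{8}$$

**Step 2: no confounder dominates in the restrictions.** Let $|R|\le J$ and $Z=[n]\setminus R$. We claim that, for large $n$ and any function $\psi$ with $|\psi|\le1$ on $[1/\kappa,1]$,

$$\|\psi(\Sigma_{ZZ})\Sigma_{ZZ}^{-1}\beta_Z\|_\infty\le2/\sqrt n. \tag{9}$$

Constants in this step depend only on $J$ and $\kappa$.

Let $\mathcal L$ be the column span of $\Pi_{ZR}$. From $\Pi^2=\Pi$ we have $\Pi_{ZZ}\Pi_{ZR}=\Pi_{ZR}(I-\Pi_{RR})$, so $\mathcal L$ is invariant under $\Pi_{ZZ}$. We also have, on $\mathcal E$,

$$\Pi_{RZ}\Pi_{ZR}=\Pi_{RR}-\Pi_{RR}^2=u(1-u)I+O(n^{-1/4}).$$

The entries of $\Pi_{ZR}$ are at most $n^{-1/4}$. It follows that every $w\in\mathcal L$ satisfies $\|w\|_\infty=O(n^{-1/4})\|w\|$.

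Write $\beta_Z=w_0+w_1$ with $w_0\perp\mathcal L$ and $w_1\in\mathcal L$. Since $\Pi\beta=0$, the vector $\Pi_{RZ}\beta_Z=-\Pi_{RR}\beta_R$ has norm at most $\sqrt{J/n}$. Thus $\|w_1\|=O(n^{-1/2})$.

Also $\Pi_{ZZ}\beta_Z=-\Pi_{ZR}\beta_R\in\mathcal L$. Hence $\Pi_{ZZ}w_0$ lies in both $\mathcal L$ and $\mathcal L^\perp$, so it vanishes and $\Sigma_{ZZ}w_0=w_0$. With $\phi(x)=\psi(x)/x$, we obtain

$$\phi(\Sigma_{ZZ})\beta_Z=\phi(1)\beta_Z+\{\phi(\Sigma_{ZZ})-\phi(1)I\}w_1 .$$

The first term has entries at most $n^{-1/2}$. The second lies in $\mathcal L$ and has norm $O(n^{-1/2})$, so its entries are $O(n^{-3/4})$. This proves (9).

**Step 3: replication.** Fix $n$ and a realization satisfying (8) and (9). Let $B=\lceil1/(n\tau)\rceil$ and $P(D=1)=1/2$. Take $B$ groups $W^{(1)},\dots,W^{(B)}$, independent given $D$, as follows.

- Among controls, $W^{(i)}\sim N(0,\Sigma)$ and $\Delta Y=\sum_i\beta'W^{(i)}/(2\sqrt B)$.
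- Among the treated, $W^{(i)}\sim N(\Sigma\gamma/(2\sqrt B),\Sigma)$ and $\Delta Y=0$.

Then $\chi^2=\exp(\gamma'\Sigma\gamma/4)-1\le1$.

Restrict group $i$ to a set $Z_i$ that omits at most $J$ elements. By normality, the trend in the restriction is linear. Its coefficient on group $i$ is $\Sigma_{Z_iZ_i}^{-1}\beta_{Z_i}/(2\sqrt B)$. By (9), the full coefficient vector has norm at most one and satisfies (2). The bounds on the spectrum and on $\chi^2$ are inherited. Every such restriction therefore lies in $\mathcal M^*(\kappa,\tau)$.

By (6), the ATT of the restriction is a fixed constant plus $(4B)^{-1}\sum_if(Z_i)$. The data are determined by $S_1,\dots,S_B$. Theorem 2 gives

$$\liminf_{\tau\to0}\mathcal R^*(\tau)/\tau\ge nV_J(f)/16 .$$

Together with (8), this proves (7). ∎

### Proof of Theorem 4: upper bounds

Set $\rho=1$ when $\kappa=\infty$. Define the symmetric matrix $A$ by

$$\Sigma=\frac{I-2\rho A+\rho^2I}{(1+\rho)^2}. \tag{10}$$

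Then $\|A\|\le1$. Let $U_k$ be the Chebyshev polynomials of the second kind. They satisfy $\sum_kw^kU_k(x)=(1-2wx+w^2)^{-1}$ and $|U_k|\le k+1$ on $[-1,1]$. Put $f_k(Z)=a_Z'U_k(A_{ZZ})\delta_Z$. We first prove

$$V(f_k)^{1/2}\le C(d+1)\sqrt\tau\,\rho_p^{-k}\qquad(0\le k\le d). \tag{11}$$

Fix $w\in\mathbb C$ with $|w|=x:=\rho_p\{1-1/(d+2)\}$. Let $H=I-2wA+w^2I$ and

$$F_w(Z)=\sum_kw^kf_k(Z)=a_Z'H_{ZZ}^{-1}\delta_Z .$$

The normal matrix $H$ has its spectrum on the segment between $z_1=(1+w)^2$ and $z_2=(1-w)^2$. Let

$$\lambda=\frac{\bar z_1/|z_1|+\bar z_2/|z_2|}{|z_1|+|z_2|},\qquad t=\frac{|z_1-z_2|}{|z_1|+|z_2|}=\frac{2x}{1+x^2}.$$

Direct calculation gives $|1-\lambda z_1|=|1-\lambda z_2|=t$. By convexity, $\|I-\lambda H\|\le t$. Since $x<\rho_p$, we have $t<\sqrt p$, and in fact $p-t^2\ge c/(d+1)$.

The map $z\mapsto(1-t^2)/z$ preserves the disc $|1-z|\le t$. Therefore

$$H^{-1}=\frac{\lambda}{1-t^2}(I-M)\quad\text{with }\|M\|\le t .$$

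Also $|\lambda|\ge(1-t)/4$, so $(1-t^2)/|\lambda|\le8$. Identity (3) and Lemma 2 now give

$$V(F_w)^{1/2}\le C(d+1)\,\|H^{-1}a\|_\infty\,\|H^{-1}\delta\| .$$

By (4), $\|H^{-1}\delta\|\le(1-\rho_p)^{-2}$. Condition (2), applied to $\Sigma U_k(A)/(k+1)$, gives $\|U_k(A)a\|_\infty\le(k+1)(k+2)\sqrt\tau$. Summing the generating series, $\|H^{-1}a\|_\infty\le C\sqrt\tau$.

Finally, $V^{1/2}$ is a seminorm. Cauchy's formula on $|w|=x$ and the bound $x^{-k}\le e\rho_p^{-k}$ yield (11).

*Part (i).* Use the estimator $\theta_\emptyset-(1+\rho)^2\sum_{k\le d}\rho^k\hat f_k$. By (10), $\Sigma^{-1}=(1+\rho)^2\sum_k\rho^kU_k(A)$. Since $\|a\|\le1$ and $\|\delta\|\le1$, the bias is at most $C(d+1)\rho^d$. Because $\rho\ge\rho_p$, inequality (11) bounds the standard deviation by $C(d+1)^2\sqrt\tau(\rho/\rho_p)^d$. Take $d=\lceil\log\tau/(2\log\rho_p)\rceil$.

*Part (ii).* Define a polynomial $P$ of degree $d-1$ by

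$$1-xP(x)=\frac{\sin\{(2d+1)\arcsin\sqrt x\}}{(2d+1)\sqrt x}.$$

Apply (1) to $\theta_\emptyset-a_Z'P(\Sigma_{ZZ})\delta_Z$. By (4), the absolute bias is

$$|\beta'\{I-\Sigma P(\Sigma)\}\delta|\le\frac1{2d+1}.$$

On $[0,1]$ we have $|1-xP(x)|\le1$, so Markov's inequality for polynomials gives $|P|\le2d^2$. The $U_k$ are orthonormal for the semicircle law. The coefficients of $P(\Sigma)$ in the basis $U_k(A)$ are thus at most $2d^2$ in absolute value. By (11), the standard deviation is at most $Cd^4\sqrt\tau\rho_p^{-d}$. Take $d=\lceil\log\tau/(4\log\rho_p)\rceil$. ∎

### Proof of Theorem 4: lower bounds

Let $B=\lceil1/\tau\rceil$ and $m=\lceil\log(2B)/\log(1/p)\rceil$. Use $B$ independent Gaussian groups, with $\Delta Y=\beta'W$ among controls and $\Delta Y=0$ among the treated.

In each group, define $\Sigma$ by (10). Take $A$ tridiagonal, with zero diagonal and entries $A_{j,j+1}=\varepsilon_j/2$. The $\varepsilon_j$ are random signs, independent within and across groups. For indices $i\le l$ and a sign $h$ common to all groups, set

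$$a=\frac{c_1}{\sqrt B}\,e_i,\qquad \beta=\Sigma^{-1}a,\qquad \delta=h\,\frac{c_2}{\sqrt B}\,\varepsilon_i\cdots\varepsilon_{l-1}\,e_l .$$

Among the treated, the group has law $N(\delta,\Sigma)$. The ATT is $-h\Theta$, where $\Theta=c_1c_2|(\Sigma^{-1})_{il}|$ does not depend on the signs.

Suppose a confounder $j$ with $i\le j\le l$ is missing from a group. If $j=l$, the nonzero entry of $\delta$ is not seen. If $j<l$, the sign $\varepsilon_j$ is not seen. In either case, the distribution of that group's observed parameters does not depend on $h$. Neither does $\operatorname{Var}(\Delta Y\mid D=0)$.

If $l-i+1\ge m$, every group has such a missing confounder with probability at least $1-Bp^m\ge1/2$. Any estimator then has mean squared error at least $\Theta^2/2$ for some choice of signs.

It remains to choose the parameters so that $\|\beta\|\le B^{-1/2}$ and $\delta'\Sigma^{-1}\delta\le1/(4B)$ in each group. These two conditions imply membership in $\mathcal M^*(\kappa,\tau)$.

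*Part (i).* Take groups of size $m$, with $i=1$, $l=m$ and $c_1=c_2=1/(2\kappa)$. The matrix $I-2\rho A+\rho^2I$ has determinant $\sum_{j=0}^m\rho^{2j}$, so $|(\Sigma^{-1})_{1m}|\ge(1-\rho^2)\rho^{m-1}$. Hence $\Theta^2\ge c\,\tau^{2\log\rho/\log p}$.

*Part (ii).* Take groups of size $3m$, with $i=m$, $l=2m$, $c_1=m^{-3/2}/7$ and $c_2=m^{-1/2}/7$. For $j\le k$,

$$|(\Sigma^{-1})_{jk}|=\frac{4j(3m+1-k)}{3m+1}\le4m .$$

This verifies both conditions. At $(j,k)=(m,2m)$ the entry is at least $4m/3$, so $\Theta\ge1/(49m)$. ∎

### Proof of Proposition 1

The lower bound follows from Theorem 3, whose models are Gaussian with linear $g$.

For the upper bound, let $\alpha=dP_{W\mid D=1}/dP_{W\mid D=0}$. Represent the $k$-th Hermite components of $g$ and $\alpha$, as functions of $\Sigma^{-1/2}W$, isometrically by symmetric tensors $g_k$ and $\alpha_k$. Conditioning on $W_S$ acts on these tensors by $(I-Q)^{\otimes k}$ (Janson, 1997, Chapter 4), where

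$$Q=(\Omega^{1/2})_{\cdot R}\,\Omega_{RR}^{-1}\,(\Omega^{1/2})_{R\cdot},\qquad R=[K]\setminus S .$$

A change of measure gives

$$\theta_S-\theta=E\big[g\alpha-E[g\mid W_S,D=0]\,E[\alpha\mid W_S,D=0]\ \big|\ D=0\big].$$

Telescoping $I-(I-Q)^{\otimes k}$ and using the symmetry of the tensors,

$$\theta_S-\theta=\sum_{k=1}^\ell\sum_{i=0}^{k-1}\big\langle g_k,\ \big(Q\otimes(I-Q)^{\otimes i}\otimes I^{\otimes(k-1-i)}\big)\alpha_k\big\rangle .$$

With $M$ as in the upper bound of Theorem 3, replace $Q$ throughout by

$$Q(\zeta)=\tfrac{2}{\kappa+1}\,\Omega^{1/2}\zeta(I-M\zeta)^{-1}\Omega^{1/2},$$

which equals $Q$ at $\zeta=1_R$. Splitting the first tensor factor at its leading $\zeta$ puts the sum in the form $\sum_j\zeta_j\beta_j'v_j(\zeta)$. Here $\beta_j$ collects the tensors $(e_j'\Omega^{1/2}\otimes I)g_k$ for $k\le\ell$, and

$$\|\beta_j\|^2\le\sum_kk\,\|(e_j'\Omega^{1/2}\otimes I)g_k\|^2=E[(\partial_jg)^2\mid D=0]\le\tau .$$

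Fix $t\in(r,\sqrt p)$. On the polydisc $|\zeta_j|\le1/t$, we have $\|M\zeta\|\le r/t<1$. Since $\sum_{k\ge1}\|\alpha_k\|^2=\chi^2\le1$, the map $v$ is analytic there and bounded by $C(t,\kappa,\ell)$. By Cauchy's estimate, its homogeneous part of degree $k$ is at most $Ct^k$ on the torus. Lemma 2 applies. ∎

### Proof of Proposition 2

Write $\pi=P(D=1)$ and $\tilde W=W-E[W\mid D=0]$. Let $\beta^Z=\Sigma_{ZZ}^{-1}a_Z$ and $\gamma^Z=\Sigma_{ZZ}^{-1}\delta_Z$, padded with zeros. Let $e_Z=\Delta Y-E[\Delta Y\mid D=0]-\tilde W'\beta^Z$. The least squares estimate of $\theta^{\rm lin}_Z$ has influence function

$$\varphi_Z=\frac D\pi\,(e_Z-\theta^{\rm lin}_Z)-\frac{1-D}{1-\pi}\,(1+\tilde W'\gamma^Z)\,e_Z .$$

Given $S$, the estimator $\tilde\theta$ is a fixed linear combination of these estimates. It is asymptotically normal with influence function $\hat\varphi(S)$, so $\sigma_S^2=\|\hat\varphi(S)\|_{L^2}^2$.

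By block inversion, $\beta^Z$ is the value at $\zeta=1_{[K]\setminus Z}$ of

$$\beta-(I-M)\zeta(I-M\zeta)^{-1}\beta .$$

The same formula gives $\gamma^Z$ in terms of $\gamma$. Since $r<\sqrt p$, both maps are analytic and bounded by $C(p,\kappa)$ on the polydisc $|\zeta_j|\le p^{-1/2}$.

Substitute them into $\varphi_Z$, using $\theta_Z^{\rm lin}=\theta_\emptyset-\delta'\beta^Z$. The moment conditions make the result an $L^2$-valued analytic function bounded by $C(p,\kappa,C_0)$ on this polydisc. Theorem 1, Lemma 1 and Parseval's identity on $|\zeta_j|=p^{-1/2}$ give

$$E\sigma_S^2\le\sum_\nu\|c_\nu\|^2p^{-|\nu|}\le C(p,\kappa,C_0)^2 .$$

Coverage follows from Theorem 3(i), Chebyshev's inequality and a union bound. ∎
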